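# A Khovanov-type TQFT from the full link Floer complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Heegaard Floer functor on oriented links in closed 3-manifolds and all oriented surface cobordisms between them, with no decoration on the surfaces. Its value on a knot is the full knot Floer complex over $\mathbb F[U,V]$, regarded as a complex over the symmetric polynomials $\mathbb F[U+V,UV]$. Caps and closed components are allowed. The maps satisfy the sphere, dot and neck-cutting relations of Khovanov's universal rank two Frobenius algebra. This is the case $N=2$ of a construction that realizes the universal Frobenius algebra $\mathbb F[E_1,\dots,E_N][x]/(x^N+E_1x^{N-1}+\dots+E_N)$ for every $N\ge 2$.

## 1 Introduction

Knot and link Floer homology were introduced by Ozsváth and Szabó [OS1, OS2] and Rasmussen [Ra]. We work over $\mathbb F=\mathbb Z/2$. The full invariant of a knot $K\subset Y$ is a free complex $\mathcal{CFK}(Y,K,\mathfrak s)$ over $\mathbb F[U,V]$, with homology $\mathcal{HFK}(Y,K,\mathfrak s)$.

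Juhász [Ju], Zemke [Z1], and Alishahi and Eftekhary [AE] associated maps to link cobordisms. Unlike the maps in Khovanov homology, these require a *decoration*, which splits the surface into two regions. The decoration matters even on $K\times[0,1]$. Twisting it once around $K$ changes the identity into the map $1+\Phi\Psi$ [Sa, Z2]. For the figure-eight knot, this map is not homotopic to the identity over $\mathbb F[U,V]$.

Eftekhary [Ef] obtained a decoration-free functor by passing to the homology classes that are killed by the basepoint actions and divisible by one of the variables. His functor is defined for cobordisms all of whose components meet both ends. It also loses information: it takes the same value on the figure-eight knot as on the unknot.

We show that no cobordism has to be excluded and that the whole knot complex can be kept. It suffices to ask that homotopies be linear over a smaller ring.

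**Definition 1.1.** A *link* $(Y,L)$ is a possibly empty oriented link in a closed, connected, oriented 3-manifold. A *link cobordism* $(X,S):(Y,L)\to(Y',L')$ consists of a connected oriented cobordism $X$ and a compact oriented properly embedded surface $S$ with $\partial S=-L\sqcup L'$. The surface may carry finitely many dots.

A link is *based* if we fix a parametrized ball in $Y\setminus L$. A cobordism is *based* if we fix a tube $B^3\times[0,1]\subset X\setminus S$ joining the two balls.

Links in $\mathbb R^3$ and cobordisms in $\mathbb R^3\times[0,1]$ are based at infinity. Fix $N\ge2$ and set
$$\mathbb A=\mathbb F[E_1,\dots,E_N],\qquad P(x)=x^N+E_1x^{N-1}+\dots+E_N,\qquad \frac{P(x)+P(y)}{x+y}=\sum_{k,l}p_{kl}\,x^ky^l .$$

**Theorem 1.2.** *To every based link and $\mathfrak s\in\mathrm{Spin}^c(Y)$ one can assign a differential $\mathbb A$-module $C_N(Y,L,\mathfrak s)$. To every based link cobordism and $\mathfrak t\in\mathrm{Spin}^c(X)$ one can assign a chain map*
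$$\mathfrak g_{X,S,\mathfrak t}:C_N(Y,L,\mathfrak t|_Y)\to C_N(Y',L',\mathfrak t|_{Y'}).$$
*Up to $\mathbb A$-linear homotopy, this map depends only on the diffeomorphism type of the cobordism relative to the boundary, and the following hold.*

1. *Product cobordisms induce the identity, and*
$$\mathfrak g_{X_2,S_2,\mathfrak t_2}\circ\mathfrak g_{X_1,S_1,\mathfrak t_1}\simeq\sum_{\mathfrak t|_{X_i}=\mathfrak t_i}\mathfrak g_{X_1\cup X_2,\,S_1\cup S_2,\,\mathfrak t}.$$
2. *(Spheres) Suppose that a sphere with $k<N$ dots bounds a ball disjoint from the rest of $S$. Then it contributes a factor $1$ if $k=N-1$, and $0$ otherwise.*
3. *(Dots) If $x$ denotes the operation of adding a dot to a component, then $P(x)\simeq0$.*
4. *(Neck cutting) Let $S_{kl}$ be obtained by compressing $S$ along a disk and putting $k$ and $l$ dots on the two new disks. Then $\mathfrak g_{X,S,\mathfrak t}\simeq\sum p_{kl}\,\mathfrak g_{X,S_{kl},\mathfrak t}$.*
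5. *The induced maps on homology do not depend on the base tube. Hence $H_*(C_N)$ is a functor on links and link cobordisms with no auxiliary data at all.*

For $N=2$, statements (2)–(4) are Bar-Natan's dotted relations [BN] for Khovanov's universal Frobenius extension [Kh]. In this case the functor recovers knot Floer theory.

**Theorem 1.3.** *Let $N=2$.*

1. *For a knot $K$, the complex $C_2(Y,K,\mathfrak s)$ is $\mathbb A$-homotopy equivalent to $\mathcal{CFK}(Y,K,\mathfrak s)$. Here $E_1=U+V$, $E_2=UV$, and a dot acts by $V$.*
2. *Let $S$ be a connected undotted cobordism of genus $g$ between knots. The map that $\mathfrak g_{X,S,\mathfrak t}$ induces on $\mathcal{HFK}$ is a sum of Zemke's maps for $2^g$ explicit decorations. For a concordance it is Zemke's concordance map.*
3. *Let $S\subset B^4$ be connected with boundary $K$. The class $\mathfrak g_S(1)\in\mathcal{HFK}(S^3,K)$ has the two extremal invariants of Juhász and Zemke [JZ1] as its extreme Alexander-homogeneous components.*

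The construction has three steps.

* Zemke's maps depend linearly on an element of an exterior algebra (Section 2).
* This algebra contains an element which is canonical modulo operators that are null-homotopic over $\mathbb A$, and which is compatible with gluing (Section 3). In general this element is a sum of several decorations.
* The variables of different link components are reconciled by Koszul transfer maps. The failure of transfers to commute with restriction supplies exactly the operators that the gluing formula needs (Section 4).

The first step also settles a point left open after [Ef, Theorem 1.3]: the maps considered there are independent of the decoration on the whole kernel of the basepoint actions (Corollary 2.3).

Several ingredients come from earlier work.

* The linear algebra of dividing sets is that of the sutured TQFT of Honda, Kazez and Matić [HKM], as developed by Mathews [Ma] and Fink [Fi].
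* Replacing one variable by a polynomial in the other and adding a split unknot is Dowlin's idea [Do]. Setting all $E_i=0$ in $C_N$ gives a characteristic two counterpart of his groups $HFK_N$, which Theorem 1.2 makes functorial.
* The null-homotopies of the basepoint actions appear in [Z2], and the resulting vanishing on homology is used in [Ef]. Partial independence of decorations in $B^4$ is proved in [JZ2].
* Nahm [N1, N2] constructs band maps in an unoriented theory with $U=V$, where the band maps also need corrections in order to commute.
* Kronheimer and Mrowka [KM] have an instanton theory with Khovanov's Frobenius algebra.

We do not treat integer coefficients or non-orientable surfaces.

## 2 Background on decorated link cobordisms

### 2.1 The decorated TQFT

Let $\mathbb L=(L,\mathbf w,\mathbf z)$ be a link with alternating basepoints on every component. The link Floer complex $\mathcal{CFL}(Y,\mathbb L,\mathfrak s)$ is free of finite rank over the polynomial ring in the variables $U_w$ and $V_z$.

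In Sections 2 and 3, surfaces have no closed components and no dots. A *decoration* $\mathcal A$ of $S$ is a properly embedded 1-manifold that divides $S$ into regions $S_w\supset\mathbf w$ and $S_z\supset\mathbf z$ and meets each component of $\partial S\setminus(\mathbf w\cup\mathbf z)$ once. Here $\mathbf w$ and $\mathbf z$ include the basepoints of both ends.

On each component of $S$ we use one variable for all $w$-regions and one for all $z$-regions. We use the following results.

**(Z1)** [Z1, Theorems A and B] A decorated cobordism induces a chain map $F_{X,S,\mathcal A,\mathfrak t}$, which is a diffeomorphism invariant up to homotopy over the ring of variables. The product decoration gives the identity, and the composition law of Theorem 1.2(1) holds. The maps are compatible with identifying variables.

**(Z2)** [Z2, Lemma 1.4; Z1, §1.2] Suppose that three decorations agree outside a disk, and that inside it they are the three rotations of a diagram of three parallel chords. Then the sum of their maps is null-homotopic. This is the *bypass relation*.

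**(Z3)** [Z1, §4; Z2, §4] Let $\Phi_w$ and $\Psi_z$ be the derivatives of the matrix of $\partial$ with respect to $U_w$ and $V_z$. Then $\Phi_w$ is the map of the product cobordism in which the strip through $w$ is broken into two half-disks. The same holds for $\Psi_z$ and the strip through $z$.

**(Z4)** [OS2, Proposition 6.5; Z1, §7.1] Let $O'$ be a doubly based unknot with variables $U',V'$, bounding a disk disjoint from $L$. Let $U,V$ be the variables of a doubly based component of $\mathbb L$. Then $\mathcal{CFL}(\mathbb L\sqcup O')$ is homotopy equivalent to the cone of $UV+U'V'$ on $\mathcal{CFL}(\mathbb L)[U',V']$. The birth map is the inclusion of the target of the cone, and the death map is the projection to its source.

We usually suppress $X$ and the $\mathrm{Spin}^c$ structures. Compositions are understood as in Theorem 1.2(1).

### 2.2 Decorations and exterior algebras

Put $H(S)=H_1(S,\mathbf w;\mathbb F)$ and $\Lambda(S)=\Lambda^*H(S)$. If $\mathbf p\subset S$ is finite and $p\in\mathbf p$, consider the functional on $H_1(S,\mathbf p)$ that records the coefficient of $p$ in the boundary. We write $\iota_p$ for contraction with this functional.

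**Definition 2.1.** If every component of $S_w$ meets $\mathbf w$, let $c(\mathcal A)\in\Lambda(S)$ be the wedge product of the images of a basis of $H_1(S_w,\mathbf w)$. Otherwise let $c(\mathcal A)=0$.

Suppose that $S_w$ is homotopy equivalent, relative to $\mathbf w$, to a graph with vertex set $\mathbf p\supset\mathbf w$ and edges $e_1,\dots,e_m$. Then
$$c(\mathcal A)=\Big(\prod_{p\in\mathbf p\setminus\mathbf w}\iota_p\Big)(e_1\wedge\dots\wedge e_m).\tag{2.1}$$
Indeed, contracting the top class of a vector space with several functionals gives the top class of their common kernel if they are independent, and zero otherwise.

Let $S=S_2\circ S_1$, and let $\mathbf w'$ be the set of $w$-basepoints on the middle link. For $\xi_i\in\Lambda(S_i)$ define
$$\xi_2\circ\xi_1=\Big(\prod_{w\in\mathbf w'}\iota_w\Big)(\xi_1\wedge\xi_2)\in\Lambda(S),$$
where the wedge product is taken in $\Lambda^*H_1(S,\mathbf w\cup\mathbf w')$. By (2.1), $c(\mathcal A_1\cup\mathcal A_2)=c(\mathcal A_2)\circ c(\mathcal A_1)$.

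**Theorem 2.2.** *There is a unique linear map $\xi\mapsto F_S(\xi)$ from $\Lambda(S)$ to homotopy classes of chain maps such that $F_S(c(\mathcal A))=F_{S,\mathcal A}$ for all decorations $\mathcal A$. It has the following properties.*

1. *$F_{S_2}(\xi_2)\circ F_{S_1}(\xi_1)\simeq F_{S_2\circ S_1}(\xi_2\circ\xi_1)$.*
2. *Replacing $\xi$ by $\iota_w\xi$ composes $F_S(\xi)$ with $\Phi_w$, on the side where $w$ lies.*
3. *Let $\partial_i$ be a boundary circle with a single pair of basepoints $w_i,z_i$. Replacing $\xi$ by $\partial_i\wedge\xi$ composes $F_S(\xi)$ with $\Psi_{z_i}$.*

*Proof.* Let $\mathcal V$ be the vector space spanned by isotopy classes of decorations, modulo the bypass relation. By (Z2), the first assertion follows once $c$ is shown to induce an isomorphism $\mathcal V\to\Lambda(S)$.

For a bypass triple, the three $w$-regions are modelled on graphs $G\cup e_{12}$, $G\cup e_{23}$ and $G\cup e_{31}$. Here $G$ is a common graph and the three edges form a triangle in the disk. Since $e_{12}+e_{23}+e_{31}=0$ in homology, (2.1) shows that $c$ is defined on $\mathcal V$.

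A decoration containing a circle that bounds a disk is zero in $\mathcal V$. To see this, take an innermost such circle and an arc that crosses it twice and then crosses a neighbouring dividing curve. The three members of the bypass triple along this arc are isotopic, so each is zero.

Choose a graph in $S$ with vertex set $\mathbf w$ that is a deformation retract of $S$. Its edges $e_1,\dots,e_m$ form a basis of $H(S)$. Each complementary region is a disk containing one point of $\mathbf z$. Join that point to all corners of the region. These arcs cut $S$ into $m$ quadrilaterals with diagonals $e_k$, apart from disk components with only two basepoints, which we leave uncut.

Each cutting arc meets a given decoration an odd number of times. If it meets it at least three times, the bypass relation at three consecutive intersections expresses the decoration through two decorations with fewer intersections. So $\mathcal V$ is spanned by decorations that meet every cutting arc once and have no circle inside a quadrilateral or uncut disk.

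In each quadrilateral, such a decoration joins either the two $w$-corners or the two $z$-corners. There are therefore $2^m$ of them, and $c$ sends them to the standard basis of $\Lambda(S)$. Hence $c$ is an isomorphism.

Property (1) follows from (Z1). On a cylinder with vertical arc $a$, breaking the $w$-strip replaces the factor $a$ of $c(\mathcal A)$ by $1$. If the cylinder has a single pair of basepoints, breaking the $z$-strip replaces $a$ by $a\wedge\partial_i$. Thus (2) and (3) follow from (1) and (Z3). ∎

In [Ef], one of the two regions is a union of strips. The cobordism maps commute with the actions of the basepoints on these strips, which in the present conventions are the $w$-basepoints.

**Corollary 2.3.** *Let $\mathcal A$ and $\mathcal A'$ be decorations of $S$ whose $w$-regions are unions of strips, each joining an incoming basepoint to an outgoing one. Then*
$$F_{S,\mathcal A}+F_{S,\mathcal A'}\simeq\sum_w G_w\circ\Phi_w$$
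*for some chain maps $G_w$, where $w$ runs over the incoming basepoints. In particular, for any choice of coefficients, the two maps on homology agree on $\bigcap_w\ker\Phi_w$.*

*Proof.* The product of the incoming operators $\iota_w$ sends both $c(\mathcal A)$ and $c(\mathcal A')$ to $1$. The corresponding functionals are independent, so $\Lambda(S)$ is free over the exterior algebra that they generate. The kernel of the product is therefore $\sum_w\iota_w\Lambda(S)$. Now apply Theorem 2.2(2). ∎

## 3 A canonical combination of decorations

From now on each link component carries one pair of basepoints $w_i,z_i$. We also choose an ordering of the components of each link. These choices are removed in Section 4.2.

### 3.1 An alternating form

For $a\in H(S)$, let $m_i(a)$ and $n_i(a)$ be the coefficients in $\partial a$ of the incoming and outgoing basepoints $w_i$, respectively. Let $\kappa(a)\in H_1(S,\mathbf z)$ be obtained by sliding each endpoint from $w_i$ to $z_i$ along the orientation of the link. Define
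$$\beta(a,a')=a\cdot\kappa(a')+\sum_{i\le k}m_i(a)m_k(a')+\sum_{i\le k}n_i(a)n_k(a').$$

**Lemma 3.1.**

1. *The form $\beta$ is alternating.*
2. *For a boundary circle $\partial_i$, the value $\beta(\partial_i,a)$ is the coefficient of $w_i$ in $\partial a$.*
3. *If $S=S_2\circ S_1$, $a=a_1+a_2$ and $a'=a_1'+a_2'$ with $a_i,a_i'\in H(S_i)$, then $\beta(a,a')=\beta(a_1,a_1')+\beta(a_2,a_2')$.*

*Proof.* Represent $a$ by an embedded 1-manifold with at most one endpoint on each boundary circle. Suppose that $s$ of its arcs have both ends incoming, $s'$ have both ends outgoing, and $t$ have one end of each kind.

The link orientations at the two ends of an arc point to the same side of it exactly when the arc is of the third kind. Hence $a\cdot\kappa(a)=s+s'$, and
$$\beta(a,a)=s+s'+\binom{2s+t+1}{2}+\binom{2s'+t+1}{2}=0\pmod 2.$$

Statement (2) is immediate. In (3), the intersection numbers add, and the two sums over the middle link cancel. ∎

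### 3.2 The element $c_S$

For a finite set $Q$ put $\mathbb B_Q=\mathbb A[x_q:q\in Q]$. Set
$$f(x)=\frac{P(x)+E_N}{x},\qquad f[x,y]=\frac{f(x)+f(y)}{x+y}.$$
Thus $f[x,x]=f'(x)$. For $N=2$ we have $f(x)=x+E_1$ and $f[x,y]=1$.

Let $Q$ be the set of components of $S$, and extend the scalars of $\Lambda(S)$ to $\mathbb B_Q$. Let $\beta_f$ be the bilinear form that equals $f[x_q,x_{q'}]\,\beta(a,a')$ when $a$ lies on the component $q$ and $a'$ lies on $q'$. This form is alternating. The operators
$$\Gamma_a=a\wedge(\cdot)+\iota_{\beta_f(a,\cdot)},\qquad a\in H(S),$$
therefore commute and square to zero. They define an action $\eta\mapsto\Gamma_\eta$ of the exterior algebra $\Lambda(S)$ on itself.

We have $\Gamma_\eta1=\eta+(\text{terms of lower degree})$, so this action makes $\Lambda(S)$ a free module of rank one. For a boundary circle on the component $q$, Lemma 3.1(2) gives
$$\Gamma_{\partial_i}=\partial_i\wedge(\cdot)+f'(x_q)\,\iota_{w_i}.\tag{3.1}$$

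Let $\mathcal D\subset H(S)$ be the span of the boundary circles, and put $\mathcal N(S)=\sum_i\Gamma_{\partial_i}\Lambda(S)$. The quotient $H(S)/\mathcal D=H_1(S,\partial S)$ has dimension $r=|Q|-\chi(S)$. The map $\eta\mapsto\Gamma_\eta1$ identifies $\Lambda^*(H(S)/\mathcal D)\otimes\mathbb B_Q$ with $\Lambda(S)/\mathcal N(S)$.

**Definition 3.2.** Choose $a_1,\dots,a_r\in H(S)$ projecting to a basis of $H(S)/\mathcal D$, and put
$$c_S=\Gamma_{a_1}\cdots\Gamma_{a_r}1 .$$

Modulo $\mathcal N(S)$, this element corresponds to the top class of $H(S)/\mathcal D$, so it does not depend on the $a_k$. The elements of an exterior algebra killed by all generators are the multiples of the top class. Consequently $\xi\equiv c_S$ modulo $\mathcal N(S)$ whenever the following two conditions hold.

* **(i)** $\Gamma_a\xi\in\mathcal N(S)$ for all $a\in H(S)$.
* **(ii)** $\xi$ has degree at most $r$, and its part of degree $r$ projects to the top class of $H(S)/\mathcal D$.

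### 3.3 Gluing

Let $S=S_2\circ S_1$. Let $Q_1,Q_2,Q$ be the sets of components of $S_1,S_2,S$, and let $J$ be the set of components of the middle link. The *gluing graph* has vertex set $Q_1\sqcup Q_2$ and edge set $J$. We extend all scalars to $\mathbb B_Q$.

**Proposition 3.3.** *For every spanning forest $T\subset J$ of the gluing graph,*
$$\Big(\prod_{j\in J\setminus T}\Gamma_{\partial_j}\Big)(c_{S_2}\circ c_{S_1})\equiv c_S\pmod{\mathcal N(S)}.$$

*Proof.* Put $W=H_1(S,\mathbf w\cup\mathbf w')$. By Mayer–Vietoris, the map $H(S_1)\oplus H(S_2)\to W$ is onto. Its kernel is spanned by the pairs $(\partial_j,\partial_j)$ with $j\in J$.

Write $a\in H(S)$ as $a_1+a_2$ with $a_i\in H(S_i)$. Then $a_1$ and $a_2$ have the same boundary on the middle link. We claim that
$$\Gamma_a(\xi_2\circ\xi_1)=\xi_2\circ(\Gamma_{a_1}\xi_1)+(\Gamma_{a_2}\xi_2)\circ\xi_1.\tag{3.2}$$
For the wedge terms, this holds because $\partial a$ contains no point of $\mathbf w'$. For the contraction terms, note that the functional $\beta_f(a_1,\cdot)\oplus\beta_f(a_2,\cdot)$ kills each pair $(\partial_j,\partial_j)$ by Lemma 3.1(2). It therefore descends to $W$, and by Lemma 3.1(3) its restriction to $H(S)$ is $\beta_f(a,\cdot)$. Since contractions commute, (3.2) follows.

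Let $\xi$ be the left-hand side of the proposition. For $j\in T$, the pieces of $S$ on one side of $j$ in the forest form a subsurface. Its boundary shows that
$$\partial_j\in\mathcal D+\mathrm{span}\{\partial_k:k\in J\setminus T\}.\tag{3.3}$$
We have $\Gamma_{a_i}c_{S_i}\in\mathcal N(S_i)$. So by (3.2), the element $\Gamma_a(c_{S_2}\circ c_{S_1})$ lies in the sum of the images of the operators $\Gamma_\partial$, where $\partial$ runs over the outer and middle circles. Multiplying by $\prod_{k\notin T}\Gamma_{\partial_k}$ and using (3.3) gives (i).

For (ii), take the $r_1+r_2$ classes used to define $c_{S_1}$ and $c_{S_2}$, together with the classes $\partial_k$ for $k\in J\setminus T$. By (3.3) they span $W/\mathcal D$. Since $|T|=|Q_1|+|Q_2|-|Q|$, their number is $r+|J|=\dim W/\mathcal D$. They therefore form a basis.

It follows that $\xi$ has degree at most $r$. Its part of degree $r$ is obtained from the wedge product of this basis by applying the $|J|$ contractions $\iota_w$, $w\in\mathbf w'$. The corresponding functionals on $W/\mathcal D$ are independent, with common kernel $H(S)/\mathcal D$. This proves (ii). ∎

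## 4 The link cobordism TQFT

### 4.1 The complexes and the transfer maps

Let $(Y,L)$ be based, let $I$ be the set of components of $L$, and let $O$ be a standard doubly based unknot in the base ball. Define $C(L)=C_N(Y,L,\mathfrak s)$ to be $\mathcal{CFL}(Y,L\sqcup O,\mathfrak s)$ with the substitutions
$$V_i=x_i,\qquad U_i=f(x_i)\quad(i\in I),\qquad V_O=1,\qquad U_O=E_N .$$
This is a free differential module of finite rank over $\mathbb B_I$. Every based cobordism is supplemented by the cylinder $O\times[0,1]$ in the base tube, with the product decoration. We omit this cylinder from the notation.

The derivative of the matrix of $\partial$ with respect to $x_i$ is the $\mathbb B_I$-linear chain map
$$D_i=\Psi_{z_i}+f'(x_i)\Phi_{w_i}.$$
By (3.1) and Theorem 2.2, applying $\Gamma_{\partial_i}$ to $\xi$ composes $F_S(\xi)$ with $D_i$. Moreover,
$$D_i=\partial\circ\tfrac{d}{dx_i}+\tfrac{d}{dx_i}\circ\partial,\tag{4.1}$$
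so $D_i$ is null-homotopic over $\mathbb A$. From here on, $\simeq$ denotes $\mathbb A$-linear homotopy.

Let $C$ be any free differential $\mathbb B_J$-module of finite rank, with a chosen basis and derivatives $D_j$. A map of finite sets $p:J\to Q$ gives the complex $C_Q=C\otimes_{\mathbb B_J}\mathbb B_Q$ and a natural map $\pi_p:C\to C_Q$.

Suppose that $p$ is onto. Let $\mathcal T$ be the $\mathbb F$-span of the forms $x_j+x_{j'}$ with $p(j)=p(j')$. The Koszul complex $K(\mathcal T)=\mathbb B_J\otimes\Lambda^*\mathcal T$ is a finite resolution of $\mathbb B_Q$. This resolution splits over $\mathbb A$, because $\mathbb B_Q$ and all its terms are $\mathbb A$-free. Hence $C\otimes K(\mathcal T)\to C_Q$ is an $\mathbb A$-homotopy equivalence.

Composing its inverse with the projection to $C\otimes\Lambda^{\rm top}\mathcal T=C$ defines the *transfer*
$$\delta_p:C_Q\to C .$$
If $p$ identifies just one pair $j,j'$, then $\delta_p$ is the connecting map
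$$\delta_p=\frac{\partial\sigma+\sigma\partial}{x_j+x_{j'}},\tag{4.2}$$
where $\sigma$ is any $\mathbb A$-linear section of $\pi_p$.

**Lemma 4.1.**

1. *The maps $\pi_p$ and $\delta_p$ commute up to homotopy with $\mathbb B_J$-linear chain maps.*
2. *For surjections $p:J\to Q$ and $p':Q\to Q'$, we have $\delta_p\delta_{p'}\simeq\delta_{p'p}$.*
3. *Let $p:J\to Q_1$ be onto and let $s:J\to Q_2$ be arbitrary. Let $\bar s:Q_1\to Q$ and $\bar p:Q_2\to Q$ form their pushout. Then the graph with vertices $Q_1\sqcup Q_2$ and edges $J$ has a spanning forest $T$ such that*
$$\pi_s\,\delta_p\simeq\delta_{\bar p}\Big(\prod_{j\in J\setminus T}D_j\Big)\pi_{\bar s}.$$

*Proof.* Statement (1) is clear from the definitions. For (2), write the space of forms for $p'p$ as $\mathcal T\oplus\mathcal T'$, so that its Koszul complex is $K(\mathcal T)\otimes K(\mathcal T')$. Then apply (1) to the top-degree projection $C\otimes K(\mathcal T')\to C$.

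For (3), choose one element in each fibre of $p$ and call it a *root*. We prove the statement, with $T$ containing all roots, by induction on $|J|-|Q_1|$. If $p$ is bijective, take $T=J$.

Otherwise choose a non-root $j$, with root $j'$. Let $e:J\to J'=J\setminus\{j\}$ send $j$ to $j'$ and fix the other elements. Then $p=p'e$ and $\delta_p\simeq\delta_e\delta_{p'}$. The derivatives of $C_{J'}$ at non-roots are those induced from $C$. There are two cases.

*Case $s(j)=s(j')$.* Here $s=s'e$. Take the section in (4.2) that uses the variable $x_{j'}$. Then $\delta_e$ is a divided difference of the matrix of $\partial$, so $\pi_e\delta_e=D_j$. Thus $\pi_s\delta_p\simeq\pi_{s'}D_j\delta_{p'}$. Apply (1) and the inductive hypothesis. The edge $j$ is parallel to $j'$, and it is left out of $T$.

*Case $s(j)\ne s(j')$.* Let $e':Q_2\to Q_2'$ identify these two elements, and let $s':J'\to Q_2'$ be the induced map. Naturality of connecting maps gives $\pi_s\delta_e\simeq\delta_{e'}\pi_{s'}$. Apply the inductive hypothesis to $p'$ and $s'$, use (2), and add $j$ to the resulting forest. ∎

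### 4.2 Upward cobordisms

Call $S:L\to L'$ *upward* if every component of $S$ meets $L'$. Births are allowed. Let $p:I\to Q$ and $p':I'\to Q$ send the components of $L$ and $L'$ to those of $S$. Then $p'$ is onto. For undotted $S$, define
$$\mathfrak g_S:\quad C(L)\xrightarrow{\ \pi_p\ }C(L)_Q\xrightarrow{\ F_S(c_S)\ }C(L')_Q\xrightarrow{\ \delta_{p'}\ }C(L').\tag{4.3}$$

**Theorem 4.2.** *The map $\mathfrak g_S$ is well defined up to homotopy and is a diffeomorphism invariant. On upward cobordisms it satisfies Theorem 1.2(1).*

*Proof.* Changing $c_S$ by an element of $\mathcal N(S)$ changes the middle map by maps that begin or end with some $D_i$. By Lemma 4.1(1), this $D_i$ can be moved past $\pi_p$ or $\delta_{p'}$. It is then null-homotopic by (4.1). So $\mathfrak g_S$ is well defined, and it is invariant by (Z1).

Consider a product cobordism with the same basepoints and ordering at both ends. The form $\beta$ vanishes on the span of the vertical arcs. Hence $c_S$ is their wedge product, which is the class of the product decoration, and $\mathfrak g_S\simeq\mathrm{id}$.

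Now let $S=S_2\circ S_1$. In the middle of $\mathfrak g_{S_2}\mathfrak g_{S_1}$, a transfer is followed by a restriction. Rewrite this pair by Lemma 4.1(3). Then move the new transfer past $F_{S_2}$ and the new restriction past $F_{S_1}$, using Lemma 4.1(1) and (2). The result is
$$\mathfrak g_{S_2}\mathfrak g_{S_1}\simeq\delta\circ F_{S_2}(c_{S_2})\Big(\prod_{j\in J\setminus T}D_j\Big)F_{S_1}(c_{S_1})\circ\pi ,$$
where $\pi$ and $\delta$ are the maps in (4.3) for $S$, and the middle maps are taken over $\mathbb B_Q$. By Theorem 2.2, (3.2) and Proposition 3.3, the middle map is $F_S(\xi)$ for some $\xi\equiv c_S$ modulo $\mathcal N(S)$. ∎

Product cobordisms with different basepoints and orderings at their two ends now give a transitive system of homotopy equivalences. So $C(L)$ and $\mathfrak g_S$ do not depend on these choices.

By Lemma 4.1(1), the variables $x_i$ of all boundary circles of one component $q$ of $S$ have the same effect on $\mathfrak g_S$, namely multiplication by $x_q$ in the middle of (4.3). We let a dot on $q$ act in this way. This is compatible with composition.

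### 4.3 Caps and closed components

Let $O'$ be an unknot with variable $y$, bounding a chosen disk disjoint from $L$ and from the base ball. Let $b:C(L)\to C(L\sqcup O')$ be the map of the birth cobordism. Here $c_S$ is the class of the standard decoration, so $b$ is induced by Zemke's birth map.

By (Z4), applied with the component $O$, the complex $C(L\sqcup O')$ is the cone of $yf(y)+E_N=P(y)$ on $C(L)[y]$. Since $P$ is monic,
$$(b,\,yb,\,\dots,\,y^{N-1}b):C(L)^{\oplus N}\to C(L\sqcup O')\tag{4.4}$$
is an $\mathbb A$-homotopy equivalence, and $P(y)\simeq0$. Define $\epsilon:C(L\sqcup O')\to C(L)$ by
$$\epsilon\,y^{N-1}b\simeq\mathrm{id},\qquad \epsilon\,y^kb\simeq0\quad(k<N-1).$$

**Lemma 4.3.**

1. *Let $\Delta:L\to L\sqcup O'$ be the cobordism that splits a small unknot off the component $j$. Then*
$$\mathfrak g_\Delta\simeq\frac{P(x_j)+P(y)}{x_j+y}\,b .$$
*In particular $\epsilon\,\mathfrak g_\Delta\simeq\mathrm{id}$.*
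2. *Let $S$ be upward. Let $\tau=\partial D^2\times[0,1]$, where $D^2\times[0,1]$ runs from $Y$ to $Y'$ in the complement of $S$. Then $\epsilon\,\mathfrak g_{S\sqcup\tau}\simeq\mathfrak g_S\,\epsilon$.*
3. *The maps $\epsilon$ for unknots with disjoint disks commute up to homotopy.*

*Proof.* (1) Compute $c_\Delta$ using the vertical arcs $a_i$ and an arc $e$ from the outgoing basepoint $w_j$ to the basepoint $w_{O'}$. Then
$$c_\Delta=e\wedge\bigwedge_i a_i+(\text{terms not involving }e).$$
Gluing on a decorated death disk contracts with $\iota_{w_{O'}}$. This leaves $\bigwedge_i a_i$, the class of the product decoration.

After setting $y=x_j$, the target of $F_\Delta(c_\Delta)$ is the cone of $P(x_j)$ on $C(L)$. Let $g$ be the component of $F_\Delta(c_\Delta)$ in the source of the cone. By (Z4) and the previous paragraph, $g\simeq\mathrm{id}$.

Lift $F_\Delta(c_\Delta)$ to the cone of $P(y)$ on $C(L)[y]$ by the same formula. The commutator of the lift with $\partial$ is $(P(x_j)+P(y))\,b\,g$. Formula (4.2) now gives the first claim. The second follows because the coefficient of $y^{N-1}$ in the quotient is $1$.

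(2) A birth followed by $S\sqcup\tau$ is isotopic to $S$ followed by a birth: retract the resulting disk along the tube. So both sides agree after composition with each $y^kb$. Apply (4.4).

(3) The two births commute. Both composites therefore agree on every summand of the decomposition obtained by applying (4.4) twice. ∎

To *puncture* a cobordism $S$, choose an embedded $D^2\times[0,1]\subset X$ that meets $S$ exactly in $D^2\times\{0\}$ and meets $Y'$ exactly in $D^2\times\{1\}$. We require it to avoid the dots and the base tube. Then replace $D^2\times\{0\}$ by $\partial D^2\times[0,1]$. The new outgoing unknot comes with the disk $D^2\times\{1\}$.

**Lemma 4.4.** *If $S$ is upward and $S^\circ$ is obtained from $S$ by one puncture, then $\epsilon\,\mathfrak g_{S^\circ}\simeq\mathfrak g_S$.*

*Proof.* Starting next to the foot of the puncture, pull a finger of $S$ down into a collar of $Y$. This expresses $S$ as a birth followed by an upward cobordism $S_2$. Slide the foot of the puncture along the finger onto the birth disk. Then $S^\circ$ is the composite of the birth, a split $\Delta$, and $S_2\sqcup\tau$. By Lemma 4.3,
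$$\epsilon\,\mathfrak g_{S^\circ}\simeq\epsilon\,\mathfrak g_{S_2\sqcup\tau}\,\mathfrak g_\Delta\,b\simeq\mathfrak g_{S_2}\,\epsilon\,\mathfrak g_\Delta\,b\simeq\mathfrak g_{S_2}b\simeq\mathfrak g_S.\qquad∎$$

For an arbitrary cobordism $S$, choose disjoint punctures that make it into an upward cobordism $S^\circ$, and define
$$\mathfrak g_S=\Big(\prod\epsilon\Big)\circ\mathfrak g_{S^\circ}.$$

**Theorem 4.5.** *The map $\mathfrak g_S$ is independent of the punctures, and Theorem 1.2(1) holds for all based cobordisms.*

*Proof.* Two systems of punctures can be made disjoint, since they are thickened arcs in a 4-manifold. By Lemmas 4.4 and 4.3(3), each system gives the same map as their union. Diffeomorphism invariance follows.

Let $S=S_2\circ S_1$. Choose $S_1^\circ$ and $S_2^\circ$, and continue the punctures of $S_1$ through $X_2$ by tubes $\tau$ as in Lemma 4.3(2). Then $(S_2^\circ\sqcup\tau)\circ S_1^\circ$ is an upward puncturing of $S$. Writing $\epsilon_i$ for the product of the maps $\epsilon$ belonging to $S_i$, we obtain
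$$\mathfrak g_S\simeq\epsilon_2\epsilon_1\,\mathfrak g_{S_2^\circ\sqcup\tau}\,\mathfrak g_{S_1^\circ}\simeq\epsilon_2\,\mathfrak g_{S_2^\circ}\,\epsilon_1\,\mathfrak g_{S_1^\circ}=\mathfrak g_{S_2}\mathfrak g_{S_1}.\qquad∎$$

The cobordism that caps off $O'$ along its disk can be punctured to a product, so its map is $\epsilon$.

### 4.4 Removing the base tube

*Proof of Theorem 1.2(5).* The maps $\epsilon$ do not involve the tube, so we may assume that $S$ is upward.

Let $\gamma_0$ and $\gamma_1$ be disjoint base tubes. Let them carry unknots $O_0$ and $O_1$ with variables $(U,V)=(T_0,1)$ and $(T_1,1)$. The polynomial $f$ and the element $c_S$ do not involve $E_N$. So (4.3) defines maps $\mathfrak g^0$, $\mathfrak g^1$ and $\mathfrak g^{01}$ on the complexes $C^0$, $C^1$ and $C^{01}$ that use the first unknot, the second, or both.

By (Z4), $C^{01}$ is the cone of $T_0+T_1$ on $C^0[T_1]$, and also on $C^1[T_0]$. Hence the births $b_1:C^0\to C^{01}$ and $b_0:C^1\to C^{01}$ are isomorphisms on homology.

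These births commute with the maps $F_S(\xi)$, by the isotopy in Lemma 4.3(2). They commute with $\pi$ and $\delta$ by Lemma 4.1(1). So on homology
$$\mathfrak g^0=b_1^{-1}b_0\circ\mathfrak g^1\circ b_0^{-1}b_1 .$$
The right-hand side involves only the two ends of $\gamma_0$. Given two choices of $\gamma_0$ with the same ends, choose $\gamma_1$ disjoint from both. The two choices then give the same map.

Finally, product cobordisms with arbitrary tubes identify the homology groups for different base balls, and these identifications form a transitive system. ∎

## 5 Basic properties and computations

### 5.1 The local relations

*Proof of Theorem 1.2(2)–(4).* A sphere as in (2) can be isotoped into a collar of $Y'$. There it contributes $\epsilon\,y^kb$, which proves (2).

The two outgoing circles of $\Delta$ that have variables $x_j$ and $y$ lie on one component. Hence $(x_j+y)\mathfrak g_\Delta\simeq0$, and Lemma 4.3(1) gives $(P(x_j)+P(y))\,b\simeq0$. Since $P(y)\simeq0$ and $b$ has a left homotopy inverse, $P(x_j)\simeq0$. This proves (3).

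For (4), let $\varepsilon$ be the coefficient of $y^{N-1}$ on $\mathbb A[y]/P(y)$. This Frobenius algebra satisfies the dual basis identity
$$h=\sum p_{kl}\,y^k\,\varepsilon(y^lh).$$
By (4.4), it follows that
$$\mathrm{id}\simeq\sum p_{kl}\,y^k\,b\,\epsilon\,y^l\quad\text{on }C(L\sqcup O').\tag{5.1}$$
A compressing disk has a neighbourhood that is a 4-ball meeting $S$ in a standard annulus. Isotope this ball into a collar of $Y'$ so that the disk lies in a regular level. Cut the cobordism along that level, and insert (5.1). ∎

### 5.2 Knots

*Proof of Theorem 1.3.* For $N=2$ we have $V=x$ and $U=x+E_1$, so $\mathbb F[x,E_1]=\mathbb F[U,V]$.

Apply (Z4) with $O$ as the added unknot. It shows that $C_2(Y,K)$ is the cone of $UV+E_2$ on $\mathcal{CFK}(Y,K)[E_2]$. The cokernel of this injective map is $\mathcal{CFK}(Y,K)$ with $E_2=UV$. It is free over $\mathbb A=\mathbb F[U+V,UV]$, so the quotient map from the cone is an $\mathbb A$-homotopy equivalence. This proves (1).

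On homology, the inverse of this equivalence is induced by the birth of $O$, which commutes with Zemke's maps. For a connected cobordism between knots, $\pi$ and $\delta$ in (4.3) are identities.

Choose an arc $a$ joining the two $w$-basepoints. Choose $g$ disjoint one-holed tori in its complement, with standard bases $a_k,b_k$. Since $\Gamma_{a_k}\Gamma_{b_k}1=a_k\wedge b_k+1$, we get
$$c_S=a\wedge\prod_{k=1}^g(1+a_k\wedge b_k)=\sum_{\mathcal I\subset\{1,\dots,g\}}c(\mathcal A_{\mathcal I}).$$
Here the $w$-region of $\mathcal A_{\mathcal I}$ is a strip along $a$, joined by bands to the tori indexed by $\mathcal I$. This proves (2).

For (3), remove a ball from $B^4\setminus S$ and regard $S$ as a cobordism from the empty link, for which $C_2(S^3,\emptyset)=\mathbb A$. The same formula holds without the factor $a$.

By [Z3, Theorem 1.4], the Alexander degree of a decorated map in $B^4$ is $\frac12(\chi(S_w)-\chi(S_z))$. For $\mathcal A_{\mathcal I}$ this equals $g-2|\mathcal I|$. The two extreme degrees therefore each come from one decoration, in which $S_w$ or $S_z$ is a bigon. These decorations define the extremal invariants of [JZ1]. ∎

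### 5.3 Some examples

**Example 5.1.** By (4.4), the homology of the $\ell$-component unlink in $S^3$ is $(\mathbb A[x]/P(x))^{\otimes\ell}$. Births, caps and splits act by the unit, the counit and the comultiplication of this Frobenius algebra. Merges act by multiplication, because they commute with dots and cancel births. So on unlinks, the functor agrees with Khovanov's when $N=2$.

**Example 5.2.** Attaching a tube with both feet on one component multiplies $\mathfrak g_S$ by $\sum p_{kl}x^{k+l}=P'(x)$. For $N=2$ this factor is $U+V$. The compression formula of [Ef] has a single variable in its place. The two terms of $U+V$ correspond to the two terms of $1+a_k\wedge b_k$.

**Example 5.3.** Take the product cobordism on a two-component link, with opposite orderings at its two ends. The vertical arcs satisfy $\beta(a_1,a_2)=1$, so
$$c_S=a_1\wedge a_2+f[x_1,x_2].$$
The two orderings are therefore identified by
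$$\mathrm{id}+f[x_1,x_2]\,\Phi_{w_1}\Phi_{w_2}.$$
Thus even for a product cobordism, the map is in general not that of the product decoration.
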